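\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\St}{\operatorname{St}}

\title[Counterexamples in every dimension at least 42]{Counterexamples to the Double Soul Conjecture in every dimension at least 42}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grove's Double Soul Conjecture predicted that every closed simply connected manifold of non-negative sectional curvature is a union of two disk bundles. It was recently disproved, and infinitely many counterexamples were found in each dimension $n\geq 2395$. We construct simply connected counterexamples in every dimension $n\geq 34$ other than $40$ and $41$. They realize infinitely many homotopy types in dimension $34$ and in every dimension $n\geq 44$. None of them is even homotopy equivalent to a union of two disk bundles.
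\end{abstract}

\maketitle

\section{Introduction}

A closed smooth manifold $M$ is a \textit{double disk bundle} if some hypersurface cuts it into two pieces, each a smooth disk bundle $DB_\pm\rightarrow B_\pm$ over a closed manifold. Spheres and projective spaces are the first examples. Looking for a compact counterpart of the Soul Theorem \cite{ChGr}, Grove \cite{Gr} proposed the following.

\begin{conjecture}[Double Soul Conjecture]\label{con:DSC}
Every closed simply connected manifold of non-negative sectional curvature is a double disk bundle.
\end{conjecture}

The conjecture holds for homogeneous spaces of dimension at most $10$ and for biquotients of dimension at most $7$ \cite{GAGu}; see \cite{DGK} for further cases. DeVito \cite{De} showed that it fails badly without simple connectivity, by finding infinitely many spherical $3$-manifolds, and flat manifolds of arbitrarily large dimension, which are not double disk bundles.

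Simply connected counterexamples have now appeared in three papers. Ge and Zhou \cite{GZ} found a homogeneous one of dimension $36$, and Shankar \cite{Sh} a symmetric one of dimension $54$. The strongest results are those of Ge, Ge, Qian, Tan, Tang, Yan, and Zhou \cite{G7}. They determine which compact irreducible symmetric spaces are counterexamples, the smallest having dimension $42$, and they show that the $24$-dimensional biquotient
$$X=S^1\backslash SO(10)/(SO(5)\times SO(5))$$
is a counterexample. Using quotients of powers of $E_7$ and $E_8$, they also obtain infinitely many homotopy types of counterexamples in some dimensions starting at $127$, and in all dimensions $n\geq 2395$. They remark that other quotients of these groups lower the last bound. Our main result brings the numbers $127$ and $2395$ down to $34$ and $44$.

\begin{theorem}\label{thm:main}
Let $n\geq 34$ with $n\neq 40,41$. There is a closed simply connected Riemannian $n$-manifold of non-negative sectional curvature which is not homotopy equivalent to a double disk bundle. If $n\geq 44$ or $n\in\{34,35,37,39\}$, there are infinitely many homotopy types of such manifolds.
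\end{theorem}

The examples are biquotients of products of classical groups, and they fiber over $X$. For instance, $X$ carries a natural complex line bundle $\Lambda$ and a natural oriented vector bundle $V$ of rank $5$. The $34$-dimensional examples are the bundles of oriented $2$-planes in $V\oplus \Lambda^{\otimes k}$, with $k$ odd. The choice of bundle matters, since $X\times S^n$ is a double disk bundle for every $n\geq 1$.

We do not lower the dimension $24$ of the smallest known counterexample. Together with \cite{G7}, Theorem \ref{thm:main} leaves the following cases.

\begin{question}
Does Conjecture \ref{con:DSC} fail in some dimension below $24$? Does it fail in dimensions $25,\ldots,33$, $40$, and $41$?
\end{question}

Here is the idea of the proof. Each example is a quotient of a product $P$ of Stiefel manifolds, one of which is used to build $X$. A double disk bundle structure has to be detected in the mod $2$ cohomology of a single factor of $P$. Most of the factors consist of real $2$-frames. For these we show that the class detecting the structure satisfies an instability condition for Steenrod squares, and that this condition is violated because the top Stiefel--Whitney class of a certain bundle is non-zero. For the remaining factors, apart from two special cases, detection means that a minimal relation in cohomology is the product of the classes dual to $B_-$ and $B_+$. We check that no such factorization exists.

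Several ideas are taken from \cite{G7}, in addition to the manifold $X$. The loop space argument in Proposition \ref{prop:detect} is adapted from their treatment of $E_7$ and $E_8$, and Proposition \ref{prop:product} is an elementary relative of their Lemma 3.1. In Proposition \ref{prop:base} we follow their strategy for $X$: pull back to a Stiefel manifold, reduce to degrees $8$ and $9$, and handle the non-orientable case by a class of degree $5$. We give full proofs of the versions we need.

Section 2 fixes notation and recalls the rational restrictions on a double disk bundle. Section 3 proves three general results. Section 4 constructs the examples and computes their cohomology, and Section 5 shows that they are not double disk bundles. Section 6 counts dimensions and homotopy types.

\section{Background and Notation}

Homology and cohomology have coefficients in $\F_2$ unless others are shown, and all classes are homogeneous. For a map $Y\rightarrow B$, we write $H^\ast(B,Y)$ for the cohomology of the mapping cylinder relative to $Y$. The Borel construction of a $G$-space $Y$ is $Y_G$.

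Let $M=DB_-\cup_L DB_+$ be a simply connected double disk bundle, with sphere bundles $S^{\ell_\pm}\rightarrow L\rightarrow B_\pm$. By \cite[Propositions 4.1 and 4.2]{DGK}, we may assume that $B_\pm$ are connected and that $1\leq \ell_-\leq \ell_+$. We put $m=\ell_-+\ell_+$. The next statement is the part we need of Grove and Halperin's description \cite{GH} of the homotopy fiber of $L\rightarrow M$; see \cite[Table 1, Theorems 4.4 and 4.11]{DGK}.

\begin{theorem}\label{thm:GH}
There is an even integer $s\geq 2$ with $\pi_{s+1}(M)\otimes\Q\neq 0$ for which one of the following holds.
\begin{enumerate}
\item Both sphere bundles are orientable, and either $s=m$, or $s=2m$ with $m$ odd, or $s=\ell_-=\ell_+$.
\item Both are orientable, $\ell_-=\ell_+\in\{2,4,8\}$, and $s/\ell_-\in\{3,4,6\}$.
\item $\ell_-=\ell_+=1$ and $s\in\{4,6\}$.
\item $\ell_-=1$, $\ell_+\geq 3$ is odd, $L\rightarrow B_+$ is non-orientable, and $s=2m$.
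\end{enumerate}
\end{theorem}

Now let $Y\rightarrow M$ be a map from a path connected space. Replace it by a fibration, and let $Y_\pm$ be the preimage of $DB_\pm$, enlarged by an open collar. The spaces $Y_\pm$ are path connected. By excision and the Thom isomorphism, $H^\ast(Y,Y_\mp)$ is a free $H^\ast(Y_\pm)$-module on a Thom class $T_\pm$ of degree $\ell_\pm+1$. The sequence of the pair $(Y,Y_\mp)$ therefore reads
\begin{equation}\label{eq:les}
H^q(Y)\rightarrow H^q(Y_\mp)\xrightarrow{\ \partial\ } H^{q-\ell_\pm}(Y_\pm)\xrightarrow{\ \gamma_\pm\ } H^{q+1}(Y)\rightarrow H^{q+1}(Y_\mp).
\end{equation}
It is natural in $Y$ and linear over $H^\ast(Y)$. Write $U_\pm=\gamma_\pm(1)$, and let $I_\pm=I_\pm(Y)$ be the image of $\gamma_\pm$. This ideal is the kernel of restriction to $Y_\mp$, so it is closed under Steenrod squares. Since $Y=Y_-\cup Y_+$, we have $I_-I_+=0$.

Let $w^\pm$ be the total Stiefel--Whitney class of $L\rightarrow B_\pm$, pulled back to $Y_\pm$. Its top component is the restriction of $U_\pm$. The identities $\Sq T_\pm=w^\pm T_\pm$ and $T_\pm^2=U_\pm T_\pm$ give
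\begin{equation}\label{eq:gysin}
\Sq\gamma_\pm(u)=\gamma_\pm(w^\pm\Sq u),\qquad \gamma_\pm(u)\gamma_\pm(v)=U_\pm\gamma_\pm(uv).
\end{equation}
In particular, $\Sq^1U_\pm=0$ if $L\rightarrow B_\pm$ is orientable. The restriction of $\gamma_\pm(u)$ to $Y_\pm$ is $U_\pm u$, so
\begin{equation}\label{eq:inclusion}
U_\pm=0\quad\text{implies}\quad I_\pm\subseteq I_\mp.
\end{equation}

When $Y$ is contractible, $Y_\pm$ is the homotopy fiber $F_\pm$ of $DB_\pm\rightarrow M$, and $\partial$ is an isomorphism $\widetilde H^q(F_\mp)\rightarrow H^{q-\ell_\pm}(F_\pm)$. Hence $H^\ast(F_\pm)$ has a basis $\varepsilon_0^\pm=1,\varepsilon_1^\pm,\varepsilon_2^\pm,\ldots$ in degrees
$$0,\quad \ell_\mp,\quad m,\quad m+\ell_\mp,\quad 2m,\quad\ldots,$$
with $\partial\varepsilon_k^\pm=\varepsilon_{k-1}^\mp$. For general $Y$, a class $u\in H^\ast(Y_\pm)$ is a \textit{lift} of $\varepsilon_k^\pm$ to $Y$ if it restricts to $\varepsilon_k^\pm$ on $F_\pm$. Equivalently, $\partial^ku=1$. By \eqref{eq:les}, a lift $u$ of $\varepsilon_k^\pm$ with $\gamma_\pm(u)=0$ is the image under $\partial$ of a lift of $\varepsilon_{k+1}^\mp$.

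\section{General results on pullbacks of double disk bundles}

We keep the notation of Section 2. Our first result locates the first obstruction to lifting the classes $\varepsilon_k^\pm$.

\begin{lemma}\label{lem:first}
Suppose $U_-=U_+=0$ in $H^\ast(Y)$. Then $I_-=I_+$, and this ideal $I=I(Y)$ has square zero. Suppose also that $I$ vanishes in degrees below $q$.
\begin{enumerate}
\item Every $\varepsilon_k^\pm$ of degree at most $q-2$ lifts to $Y$. Suitable lifts generate $H^\ast(Y_\pm)$ over $H^\ast(Y)$ through degree $q-2$.
\item If $I$ is non-zero in degree $q$, then for each sign some $\varepsilon_k^\pm$ has degree $q-1-\ell_\pm$, and $\gamma_\pm(u)$ spans $I$ in degree $q$ for every lift $u$ of it. In particular, either $m$ divides $q-1$, or $\ell_-=\ell_+$ and this number divides $q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claims follow from \eqref{eq:inclusion} and $I_-I_+=0$. Starting from $u_0^\pm=1$, we use \eqref{eq:les} to choose lifts with $\partial u_k^\pm=u_{k-1}^\mp$. This is possible through degree $q-2$, as the obstruction to finding $u_k^\pm$ is an element of $I$ of degree $|\varepsilon_k^\pm|+1$. If $\partial v=\sum y_ku_{k-1}^\mp$ with $y_k\in H^\ast(Y)$, then $v+\sum y_ku_k^\pm$ comes from $Y$. Induction on the degree of $v$ gives (1).

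By (1), the degree $q$ part of $I$ is spanned by multiples of the classes $\gamma_\pm(u_k^\pm)$, and those of degree below $q$ vanish. Two lifts of the same class differ by multiples of lifts of lower degree. This proves the first part of (2). It also shows that $q-1\equiv 0$ or $\ell_\pm$ modulo $m$ for each sign, which gives the second.
\end{proof}

The next proposition is where the compactness of $B_\pm$ enters. Compare \cite[Lemma 2.1]{G7}.

\begin{proposition}\label{prop:detect}
Let $P\rightarrow M$ be a smooth fiber bundle with $P$ closed, and suppose $P\simeq P_0\times\cdots\times P_r$. Assume that each $P_i$ is $4$-connected and that $H^\ast(P_i)$ is an exterior algebra on generators of degree at most $q_i\leq 10$. Then for some $i$, some class $\varepsilon_k^+$ of degree less than $q_i$ does not lift to $P_i$.
\end{proposition}

\begin{proof}
The cobar construction \cite{Ad} gives a spectral sequence of algebras converging to $H_\ast(\Omega P_i)$. It starts from $\operatorname{Ext}_{H^\ast(P_i)}(\F_2,\F_2)$, which is a polynomial algebra on finitely many generators with total degrees between $4$ and $q_i-1$. Differentials lower total degree by one and raise word length by at least two, so they vanish on the generators. Consequently $A=H_\ast(\Omega P)=\bigotimes H_\ast(\Omega P_i)$ has a filtration, finite in each degree, whose associated graded algebra is a finitely generated polynomial algebra. Thus $A$ is graded Noetherian, and it is generated by classes in $H_q(\Omega P_i)$ with $0<q<q_i$.

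Use the based path space of $P$ as the contractible space defining $F_\pm$. Concatenation of paths makes $\mathcal N=H_\ast(F_-)\oplus H_\ast(F_+)$ an $A$-module. Each $F_\pm$ is a principal $\Omega P$-fibration over the preimage of $DB_\pm$ in $P$, which is homotopy equivalent to a finite complex. The Serre spectral sequence shows that $\mathcal N$ is finitely generated over $A$. Since concatenation is a map over $M$, the injection $S:\mathcal N\rightarrow \mathcal N$ dual to $\partial$ is $A$-linear.

Suppose the conclusion fails, and let $1_+$ generate $H_0(F_+)$. The composite $\Omega P_i\rightarrow F_+\rightarrow (P_i)_+$ is null-homotopic. By assumption, the second map is injective on homology in degrees less than $q_i$. So every generator of $A$ annihilates $1_+$, and therefore annihilates every $S^k1_+$. These elements span an infinite dimensional submodule on which $A$ acts through its augmentation. This submodule is not finitely generated, a contradiction.
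\end{proof}

Finally, we relate the obstruction in degree $m+1$ to the equation $U_-U_+=0$.

\begin{proposition}\label{prop:product}
Let $Q\rightarrow M\rightarrow B$ be a fibration sequence of path connected spaces, and suppose that $U_\pm$ lie in the image of $H^\ast(B)$. Then they have preimages $\widehat U_\pm$ such that $\widehat U_-\widehat U_+$ is the image of a class $\theta\in H^{m+2}(B,M)$ with the following property. The restriction of $\theta$ to $H^{m+2}(\mathrm{pt},Q)\cong H^{m+1}(Q)$ is $\gamma_+(u)$, where $u$ is a lift of $\varepsilon_1^+$ to $Q$.
\end{proposition}

\begin{proof}
In the sequence of the triple $(B,M,M_\mp)$, the coboundary of $T_\pm$ equals the coboundary of $U_\pm$, which is zero. So $T_\pm$ extends to $\widehat T_\pm\in H^\ast(B,M_\mp)$. Let $\widehat U_\pm$ be its image in $H^\ast(B)$, and put $\theta=\widehat T_-\widehat T_+\in H^\ast(B,M_+\cup M_-)$. On the cone over $Q$ we have $\widehat T_-=\delta u$ for some $u\in H^{\ell_-}(Q_+)$, and $\partial u=1$ because $\widehat T_-$ extends $T_-$. The coboundary formula for relative cup products shows that $\theta$ restricts to $(\delta u)\widehat T_+=\delta(uT_+)=\delta\gamma_+(u)$.
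\end{proof}

\section{The examples and their cohomology}

Let $\St_k(\R^n)$ and $\St_k(\C^n)$ be the Stiefel manifolds of linear isometric embeddings $\R^k\rightarrow\R^n$ and $\C^k\rightarrow\C^n$. We consider products $P=P_0\times P_1\times\cdots\times P_r$ with $r\geq 0$, where
$$P_0=\St_5(\R^{10})\quad\text{or}\quad P_0=\St_5(\R^{10})\times\St_2(\C^5),$$
and $P_i=\St_2(\R^{N_i})$ with $N_i=2j_i+5$ for $i\geq 1$. We require $j_i\in\{1,2\}$, with one exception: we also allow $P=\St_5(\R^{10})\times\St_2(\R^{11})$, where $r=1$ and $j_1=3$. Formulas will be written for the second choice of $P_0$. For the first, omit everything that refers to $\St_2(\C^5)$ or $U(2)$.

Fix odd positive integers $k_0,\ldots,k_r$, and identify $\R^{10}=\C^5$ and $\R^{N_i}=\R^5\oplus\C^{j_i}$. An element $(z,A,C,\zeta_1,\ldots,\zeta_r)$ of $S^1\times SO(5)\times U(2)\times (S^1)^r$ acts on $P$ by
$$(\phi,\psi,\phi_i)\longmapsto \bigl(z\phi A^{-1},\ A\psi C^{-1},\ (A\oplus z^{k_i})\phi_i\zeta_i^{-1}\bigr).$$
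The action is free. Indeed, $A$ fixes a non-zero vector, so $z\phi=\phi A$ forces $z=1$, and then $A$, $C$, and the $\zeta_i$ are trivial. Let $G$ be the subgroup defined by
\begin{equation}\label{eq:G}
\det C=z^{k_0},\qquad \zeta_1=z,\quad\ldots,\quad\zeta_r=z,
\end{equation}
and let $K\supseteq G$ be defined by any subset of these equations. The group $K$ is connected, and it acts isometrically for a product of normal homogeneous metrics. Hence $P/K$ is a closed simply connected manifold, and it has non-negative sectional curvature by O'Neill's formula. The map $P/G\rightarrow P/K$ is a principal torus bundle.

In this section and the next, $M=P/G$ and $Z=P_0/G$. For the first choice of $P_0$, we have $Z=X$. Let $\Lambda$, $V$, and $W$ be the bundles associated to the representations $z$, $A$, and $C$.

\begin{lemma}\label{lem:rational}
If $q$ is odd and $\pi_q(M)\otimes\Q\neq 0$, then $q\in\{9,11,15,19\}$.
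\end{lemma}

\begin{proof}
For odd $q$, the group $\pi_q(M)\otimes\Q$ is the cokernel of $\pi_q(G)\otimes\Q\rightarrow\pi_q(P)\otimes\Q$. The manifolds $\St_5(\R^{10})$, $\St_2(\C^5)$, and $P_i$ for $i\geq 1$ are rationally $S^9\times S^{11}\times S^{15}$, $S^7\times S^9$, and $S^{4j_i+7}$. The orbit map $SO(5)\rightarrow\St_2(\C^5)$ is rationally onto on $\pi_7$, because $c_4(V\otimes\C)=p_2(V)$ is indecomposable in $H^\ast(BSO(5);\Q)$.
\end{proof}

Since $k_0$ is odd, we have
$$R:=H^\ast(BG)=\F_2[t,a,b,c,d,e],$$
where $t=w_2(\Lambda)=w_2(W)$, $(a,b,c,d)=(w_2,w_3,w_4,w_5)(V)$, and $e=w_4(W)$. Wu's formula gives $\Sq^1a=b$, $\Sq^1c=d$, $\Sq^2b=ab+d$, and $\Sq^2e=te$, while $\Sq^1$ kills $t,b,d,e$.

All the $P_i$ are $4$-connected and have exterior cohomology. The generators of $H^\ast(P_0)$ are $z_5,\ldots,z_9$ from the real factor and $z_7',z_9'$ from the complex one, indexed by degree. They satisfy
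\begin{equation}\label{eq:stiefel}
\Sq^1z_5=z_6,\quad \Sq^2z_6=z_8,\quad \Sq^1z_7=z_8,\quad \Sq^1z_7'=0,\quad \Sq^2z_7'=z_9';
\end{equation}
see \cite[Chapter IV]{SE}.

Over $Z$, the virtual bundle $5\Lambda-V$ is a real bundle of rank $5$, and $V\otimes\C-W$ is a complex bundle of rank $3$. Comparison with $BO(5)\rightarrow BO$ and $BU(3)\rightarrow BU$ shows that, in the fibration $P_0\rightarrow Z\rightarrow BG$, the generators transgress to $w_6,\ldots,w_{10}$ of the first bundle and to $c_4,c_5$ of the second. These are components of
$$\frac{(1+t)^5}{1+a+b+c+d}\qquad\text{and}\qquad\frac{(1+a+b+c+d)^2}{1+t+e}.$$
After changing the two of degree $10$ by multiples of the others, we obtain
\begin{align*}
g_6&=b^2+a^3+ta^2+tc, & g_7&=a^2b+td,\\
g_8&=c^2+a^2c+(a+t)b^2+a^4+ta^3+t^4, & g_9&=b^3+a^2d+ta^2b,\\
h_8&=e^2+(a+t)^2(e+t^2)+c^2+tb^2, & g_{10}&=d^2+tbd+t^5,\\
h_{10}&=d^2+e\bigl(b^2+t(a+t)^2\bigr).
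\end{align*}
We call these polynomials \textit{the relations}, and write $J$ for the ideal they generate.

The generators span $\widetilde H^\ast(P_0)$ through degree $10$. So if $Y\rightarrow B$ is the pullback of $Z\rightarrow BG$ to a simply connected space $B$, the relative Serre spectral sequence gives the following.
\begin{equation}\label{eq:LH}
\parbox{0.8\textwidth}{Through degree $11$, $H^\ast(B,Y)$ is the free $H^\ast(B)$-module on classes which map to the relations in $H^\ast(B)$ and restrict to the generators of $H^{\ast-1}(P_0)$.}
\end{equation}

Every element of $J$ of degree $10$ has the form
\begin{equation}\label{eq:ten}
f=\epsilon g_{10}+\epsilon'h_{10}+\lambda g_8+\lambda'h_8+\eta bg_7+(\mu+\kappa e)g_6,
\end{equation}
where $\epsilon,\epsilon',\eta,\kappa\in\F_2$, the classes $\lambda,\lambda'\in\F_2[t,a]$ have degree $2$, and $\mu\in\F_2[t,a,c]$ has degree $4$. The next lemma collects all the algebra we need.

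\begin{lemma}\label{lem:algebra}
The relations have the following properties.
\begin{enumerate}
\item They satisfy no non-trivial $R$-linear dependence of degree at most $10$. The same holds for the relations of even degree over $R/(b,d)$.
\item Every non-zero element of $J$ of degree $7$ or $9$ is irreducible, apart from $bg_6$ and the multiples of $g_7$ of degree $9$. Hence a product of two non-zero elements of $R/J$ is non-zero if it has degree $7$ or $9$.
\item If $(\epsilon,\epsilon')\neq(0,0)$, then the element \eqref{eq:ten} lies in none of the ideals $(b,d)$, $(t)$, $(e)$.
\item No non-zero element of $J$ has the form $\alpha d^2+\beta t^2b^2+vu^2$ with $\alpha,\beta\in\F_2$, $|v|=2$, and $|u|=4$.
\item If $P_0=\St_5(\R^{10})$, then multiplication by each of $t$, $d$, and $d+tb$ into degree $11$ of $R/J$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose \eqref{eq:ten} vanishes when $b=d=0$. The coefficient of $e^2$ gives $\lambda'=0$, and then that of $e$ gives $\epsilon'=\kappa=0$. Setting $t=0$ as well leaves $\lambda(c^2+a^2c+a^4)=\mu a^3$, so $t$ divides $\lambda$ and $\mu$. In particular, $\mu$ does not involve $c$. The coefficients of $c^2$ and $c$ now give $\lambda=\mu=0$, and so $\epsilon=0$. Multiplying by powers of $t$ treats the lower even degrees. This proves the second statement. The first follows in even degrees, since $bg_7\neq 0$. In degree $9$ we have
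\begin{equation}\label{eq:nine}
\epsilon g_9+\lambda g_7+\eta bg_6=(\epsilon a^2+\lambda t)d+b\bigl(\epsilon(b^2+ta^2)+\lambda a^2+\eta g_6\bigr).
\end{equation}
This vanishes only if $\epsilon=\lambda=\eta=0$. Degree $7$ is clear.

(2) Both $g_6$ and $g_7$ are irreducible, being linear in $c$ and $d$ respectively with coprime coefficients. Consider \eqref{eq:nine} with $(\epsilon,\lambda)\neq(0,0)$ and $(\epsilon,\eta)\neq(0,0)$. If it is reducible, some non-constant factor of $\epsilon a^2+\lambda t$ divides the expression in the last parentheses. If $\epsilon\neq\eta$, that expression is monic in $b$. If $\epsilon=\eta=1$, its coefficient of $c$ is $t$, which does not divide $a^2+\lambda t$. Either way there is no such factor. The last statement follows by unique factorization.

(3) The ideal $(b,d)$ was treated in (1). If $f$ vanishes at $t=0$, the coefficients of $e^2$, $e$, and $d^2$ give in turn $t\mid\lambda'$, $\epsilon'=\kappa=0$, and $\epsilon=0$. Suppose $f$ vanishes at $e=0$. The coefficients of $d^2$ and $d$ give $\epsilon=\epsilon'=\eta=1$. That of $b^2$ gives $\mu=\lambda(a+t)+\lambda't+a^2$, and then that of $c^2$ gives $\lambda'=\lambda$. Finally, the coefficient of $c$ gives $\lambda a^2=\mu t$, that is, $\lambda(a+t)=at$. This is impossible.

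(4) Suppose \eqref{eq:ten} has the stated form. Then it has no term which is linear in $e$, $d$, or $c$. For $e$, this says
$$\epsilon'\bigl(b^2+t(a+t)^2\bigr)+\lambda'(a+t)^2+\kappa g_6=0,$$
so $\kappa=\epsilon'=\lambda'=0$. For $d$, it says $\epsilon=\eta$. The coefficient of $b^2$ gives
$$\lambda(a+t)+\eta a^2+\mu=\beta t^2,$$
so $\mu$ does not involve $c$. The coefficient of $c$ gives $\lambda a^2=\mu t$, so $(\lambda,\mu)$ is $(0,0)$ or $(t,a^2)$. The last displayed equation excludes the second choice, and then gives $\eta=0$. Thus $f=0$.

(5) An element of $J$ of degree $11$ has the form
$$f=\lambda g_9+\epsilon bg_8+\mu g_7+(\alpha d+\lambda'b)g_6.$$
If it vanishes at $t=0$, the coefficients of $bc^2$, $b^2d$, $d$, and $b^3$ show in turn that $\epsilon=\alpha=0$ and that $t$ divides $\lambda$ and $\lambda'$. Then $t$ divides $\mu$, and $f\in tJ$.

Next suppose $f$ vanishes at $d=\rho b$, where $\rho\in\{0,t\}$. Dividing by $b$ gives
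$$\lambda\bigl(b^2+(\rho+t)a^2\bigr)+\epsilon g_8+\mu(a+\rho)^2+(\alpha\rho+\lambda')g_6=0.$$
The coefficients of $c^2$, $c$, and $b^2$ give $\epsilon=0$, $\lambda'=\alpha\rho$, and $\lambda=0$. So $\mu=0$ and $f=\alpha(d+\rho b)g_6\in(d+\rho b)J$.
\end{proof}

By \eqref{eq:LH} and part (1), the map $R/J\rightarrow H^\ast(Z)$ is injective through degree $11$ and surjective through degree $9$. Let $T$ be a maximal torus of $G$. The classes $b$ and $d$ vanish on $BT$, and $H^\ast(BT)$ is free over $R/(b,d)$. So \eqref{eq:LH} and part (1) also give
\begin{equation}\label{eq:torus}
H^q(P_0/T)=0\qquad\text{for odd }q\leq 9.
\end{equation}

We turn to the other factors. The second formula below is the main source of our obstruction.

\begin{lemma}\label{lem:block}
Fix $i\geq 1$, and write $j=j_i$ and $N=N_i$. There are classes $x=x_i$ and $y=y_i=\Sq^1x_i$ in $H^\ast((P_i)_G)$, of degrees $N-2$ and $N-1$, which restrict to the generators of $H^\ast(P_i)$ and satisfy
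$$\Sq^4y\in tb\,x+Ry+R,\qquad \sum_{\nu=0}^{j+2}t^{j+2-\nu}\Sq^{2\nu}y\in t^jd\,x+R.$$
\end{lemma}

\begin{proof}
The bundle $(P_i)_G\rightarrow BG$ is a pullback of
$$BSO(N-2)\times BSO(2)\longrightarrow BSO(N)\times BSO(2).$$
Here the universal bundles $E$ and $S$ on the right pull back to $V\oplus j\Lambda^{\otimes k_i}$ and $\Lambda$. The displayed map is onto in cohomology, so its relative cohomology is the kernel. Put $\sigma=w_2(S)$ and $f_q=w_q(E-S)$. For $q\geq N-1$, the class $f_q$ is in the kernel and $f_{q+2}=\sigma f_q$. The relative classes $f_{N-1}$ and $f_N$ restrict to the generators on the fiber. Since $N$ is odd and $f_1=0$, Wu's formula
$$\Sq^kf_q=\sum_{\nu=0}^k\binom{q-k+\nu-1}{\nu}f_{k-\nu}f_{q+\nu}$$
gives $\Sq^1f_{N-1}=f_N$ and $\Sq^4f_N\equiv \sigma f_3f_{N-1}$ modulo $f_N$.

Let $\Theta=\sum_{\nu=0}^{j+2}\sigma^{j+2-\nu}\Sq^{2\nu}$. If $|v|=N-2$, the sum $\Theta(\sigma v)$ telescopes to $\sigma\Sq^{N-1}v=0$. As $f_N\equiv w_N(E)$ modulo $\sigma$, it follows that
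$$\Theta f_N=\Theta w_N(E)=w_N(E)\sum_{\nu=0}^{j+2}\sigma^{j+2-\nu}w_{2\nu}(E)=w_N(E)f_{N-1}.$$

Now pull back to $BG$. Because $k_i$ is odd, $w(E)$ becomes $w(V)(1+t)^j$. So $\sigma$, $f_3$, and $w_N(E)$ become $t$, $b$, and $t^jd$, while $f_{N-1}$ and $f_N$ become zero in $R$. The corresponding relative classes are therefore coboundaries $\delta x$ and $\delta y$, with $y=\Sq^1x$. The map $\delta$ is $R$-linear, commutes with squares, and has kernel $R$. The two formulas follow.
\end{proof}

We use the same names for the pullbacks of these classes to $M\simeq P_G$. By the Leray--Hirsch theorem, $H^\ast(M)$ is free over $H^\ast(Z)$ on the square-free monomials in the $x_i$ and $y_i$. Thus $H^\ast(M)$ agrees with $R$ through degree $4$, and in degree $5$ it has in addition the classes $x_i$ with $j_i=1$. The $x_i$ and $y_i$ vanish on $P_0$, so
\begin{equation}\label{eq:zero}
H^q(M)\rightarrow H^q(P_0)\quad\text{is zero for }1\leq q\leq 9.
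\end{equation}

\begin{lemma}\label{lem:thom}
Let $U\in H^\ast(M)$ have positive degree at most $5$. If $\Sq^1U=0$ and $\Sq^2U\in U\cdot H^2(M)$, then $U\in\{0,t,t^2,e,d,d+tb\}$.
\end{lemma}

\begin{proof}
Since $\Sq^1x_i=y_i$, we have $U\in R$. In degrees $2$, $3$, $4$, and $5$, the kernel of $\Sq^1$ is spanned respectively by $t$, by $b$, by $a^2,t^2,e$, and by $d,tb$. The second hypothesis says that $\Sq^2U+\lambda U\in\{0,g_6,g_7\}$ in $R$ for some $\lambda$. This fails for $b$ and $tb$, because $\Sq^2b=ab+d$ and $\Sq^2(tb)=(t+a)tb+td$.

If $U=\alpha a^2+\beta t^2+\kappa e$, then $\Sq^2U=\alpha b^2+\kappa te$. No term of $\Sq^2U+\lambda U$ involves $c$, so $\Sq^2U=\lambda U$ in $R$. Hence $\alpha=0$ and $\beta\kappa=0$.
\end{proof}

\section{Non-existence of double disk bundle structures}

This section establishes the following.

\begin{theorem}\label{thm:no}
None of the manifolds $P/K$ is homotopy equivalent to a double disk bundle.
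\end{theorem}

A torus bundle over a double disk bundle is again a double disk bundle \cite[Proposition 3.1(d)]{DGK}, so it is enough to treat $M=P/G$. Suppose $M$ is homotopy equivalent to a double disk bundle. We replace $M$ by that manifold and $P$ by the induced principal $G$-bundle, which changes none of the computations in Section 4. By Theorem \ref{thm:GH} and Lemma \ref{lem:rational}, there are three possibilities:
\begin{enumerate}
\item[(a)] $m\geq 5$, $m\neq 6$, and both sphere bundles are orientable;
\item[(b)] $(\ell_-,\ell_+)=(2,2)$;
\item[(c)] $(\ell_-,\ell_+)=(1,3)$ and $L\rightarrow B_+$ is non-orientable.
\end{enumerate}
In case (a) we have $\ell_+\geq 3$, so $H^2(M)\rightarrow H^2(M_-)$ is onto by \eqref{eq:les}. Then \eqref{eq:gysin} gives $\Sq^2U_-\in U_-H^2(M)$, and Lemma \ref{lem:thom} gives
\begin{equation}\label{eq:list}
U_-\in\{0,t,t^2,e,d,d+tb\}\qquad\text{if }5\leq m\leq 9.
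\end{equation}

Put $q_0=9$ and $q_i=N_i-1$ for $i\geq 1$. When an index $i\geq 1$ has been fixed, we write $x=x_i$ and $y=y_i$, and we let $M'$ be the manifold obtained by omitting the factor $P_i$. Then $H^\ast(M)$ is free over $H^\ast(M')$ on $1,x,y,xy$, so we can speak of the coefficient of $x$ in a class. As $H^1(M')=0$, every class of degree $q_i$ which is non-zero on $P_i$ lies in $y+H^\ast(M')$.

\begin{lemma}\label{lem:factor}
There is an index $i$ such that $m<q_i$, both $U_\pm$ vanish on $P_i$, and some $\varepsilon_k^+$ of degree less than $q_i$ does not lift to $P_i$.
\end{lemma}

\begin{proof}
Take $i$ and $\varepsilon_k^+$ from Proposition \ref{prop:detect}. Then $k\geq 1$, so $|U_-|=\ell_-+1\leq q_i$. If $i=0$, then $U_-$ vanishes on $P_i$ by \eqref{eq:zero}.

Suppose $i\geq 1$ and $U_-$ is non-zero on $P_i$. Then $|U_-|\geq 5$, so we are in case (a) and $\Sq^1U_-=0$. Hence $U_-$ does not restrict to $x$, and so $U_-\in y+H^\ast(M')$. Now $\ell_+\geq\ell_-\geq 5$, so $H^4(M)\rightarrow H^4(M_-)$ is onto and $\Sq^4U_-\in U_-H^4(M)$. Every element of this last group has coefficient zero at $x$. By Lemma \ref{lem:block}, however, $\Sq^4U_-$ has coefficient $tb\neq 0$.

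Thus $U_-$ vanishes on $P_i$, and $\varepsilon_1^+$ lifts to $P_i$. It follows that $k\geq 2$ and $m<q_i$. In particular, $|U_+|<q_i$. For $i=0$, this class vanishes on $P_i$ by \eqref{eq:zero}. For $i\geq 1$, its only possible non-zero restriction is $x$, which is again excluded by $\Sq^1$.
\end{proof}

Fix such an index $i$. By Lemma \ref{lem:first}, the ideal $I(P_i)$ has square zero, and its first non-zero degree $q$ satisfies $q\leq q_i$. The next two propositions contradict each other, and so prove Theorem \ref{thm:no}.

\begin{proposition}\label{prop:fiber}
The index $i$ cannot be positive.
\end{proposition}

\begin{proof}
Suppose $i\geq 1$, and write $N=N_i$ and $j=j_i$. Since $x\Sq^1x\neq 0$ on $P_i$, the ideal $I(P_i)$ does not contain $x$. So $q=N-1$. We have $N-2\in\{5,7,9\}$, $4\leq m\leq N-2$, and $m\neq 6$. Lemma \ref{lem:first}(2) therefore forces $m=N-2$.

We first show that one of $U_\pm$ is zero in $H^\ast(M)$. Suppose $U_-\neq 0$. By \eqref{eq:list}, $U_-$ lies in $R$. Expand $U_+$ in the monomial basis over $H^\ast(Z)$. Its coefficients lie in $R/J$ and are annihilated by $U_-$. For a monomial other than $1$, the product of its coefficient with $U_-$ has degree at most $4$, so the coefficient is zero. For the monomial $1$, the product has degree $N$, and the coefficient is zero by parts (2) and (5) of Lemma \ref{lem:algebra}. So $U_+=0$. The same two parts show that
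\begin{equation}\label{eq:top}
t^jd\neq 0\quad\text{in }H^\ast(M').
\end{equation}

Rename the two signs $\circ$ and $\bullet$ so that $U_\bullet=0$. Choose $u\in H^{\ell_\bullet}(M_\circ)$ with $\partial u=1$, and put $\xi=\gamma_\circ(u)$. By Lemma \ref{lem:first}(2), $\xi$ is non-zero on $P_i$, so $\xi\in y+H^\ast(M')$.

We claim that $1$ and $u$ generate $H^\ast(M_\circ)$ over $H^\ast(M)$ through degree $\ell_\bullet+4$. Let $v$ have degree in this range. The class $\partial^2v\in H^\ast(M_\circ)$ has degree at most $4-\ell_\circ<\ell_\bullet$, so it is the restriction of some $v'\in H^\ast(M)$. Exactness gives $U_\circ v'=0$, and this product has degree at most $5$. If $U_\circ\neq 0$, we conclude that $v'=0$. If $U_\circ=0$, choose $u'\in H^{\ell_\circ}(M_\bullet)$ with $\partial u'=1$. Then $\partial v+v'u'$ comes from $M$, and applying $\gamma_\bullet$ gives $v'\gamma_\bullet(u')=0$. Just like $\xi$, the class $\gamma_\bullet(u')$ lies in $y+H^\ast(M')$, so again $v'=0$. In both cases $\partial v$ is the restriction of some $v''\in H^\ast(M)$, and $v+v''u$ comes from $M$. This proves the claim.

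By the claim and \eqref{eq:gysin},
$$\Sq^4\xi\in \xi H^4(M)+U_\circ H^\ast(M).$$
The class $U_\circ$ has degree at most $N-2$ and vanishes on $P_i$, so it lies in $H^\ast(M')$. Comparing coefficients of $x$ and using Lemma \ref{lem:block}, we find that $U_\circ$ divides $tb$. Thus $U_\circ\in\{t,b,tb\}$. If $U_\circ$ is $b$ or $tb$, then $\ell_\circ$ is even and $\ell_\bullet$ is odd. As $H^1(M)=0$, the claim then shows that $H^2(M)\rightarrow H^2(M_\circ)$ is onto. This gives $\Sq^2U_\circ\in U_\circ H^2(M)$, contrary to Lemma \ref{lem:thom}.

Therefore $U_\circ=t$. So $\ell_\circ=1$, $w^\circ=1+t$, and $|u|=N-3$. By \eqref{eq:gysin},
$$\Sq^{2\nu}\xi=\gamma_\circ(\Sq^{2\nu}u)+t\,\gamma_\circ(\Sq^{2\nu-2}u).$$
Hence
$$\sum_{\nu=0}^{j+2}t^{j+2-\nu}\Sq^{2\nu}\xi=\gamma_\circ(\Sq^{N-1}u)=0.$$
By Lemma \ref{lem:block}, the coefficient of $x$ on the left is $t^jd$. This contradicts \eqref{eq:top}.
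\end{proof}

\begin{proposition}\label{prop:base}
The index $i$ cannot be zero.
\end{proposition}

\begin{proof}
Suppose $i=0$, and let $z\in I(P_0)$ be non-zero of degree $q\leq 9$. We have $z\Sq^1z=z\Sq^2z=0$. Since $H^\ast(P_0)$ is exterior, \eqref{eq:stiefel} shows that $q\in\{8,9\}$. As $4\leq m\leq 8$, Lemma \ref{lem:first}(2) leaves two options. Either $m=q-1$ and we are in case (a), or $q=9$ and we are in case (b) or (c).

\smallskip
\textit{Case (a).} Let $B=(P_1\times\cdots\times P_r)_G$, and consider the fibration $P_0\rightarrow M\rightarrow B$. The ring $H^\ast(B)$ is free over $R$ on the square-free monomials in the $x_i$ and $y_i$. The map $H^\ast(B)\rightarrow H^\ast(M)$ is onto through degree $9$ and bijective through degree $5$. So Proposition \ref{prop:product} applies, and $\widehat U_-=U_-$ lies in $R$ by \eqref{eq:list}. The class $\theta$ restricts to $z$ by Lemma \ref{lem:first}(2). By \eqref{eq:LH}, the product $U_-\widehat U_+$ is therefore an $H^\ast(B)$-linear combination of the relations in which some relation of degree $m+2$ has coefficient $1$.

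Take the component along the monomial $1$. We obtain an $R$-linear combination $f$ of the relations, again with coefficient $1$ on a relation of degree $m+2$, which is a multiple of $U_-$ in $R$. If $m=7$, then $f$ is non-zero and irreducible by parts (1) and (2) of Lemma \ref{lem:algebra}, which is absurd. If $m=8$, then \eqref{eq:list} puts $f$ in $(t)$, $(e)$, or $(b,d)$, contrary to part (3).

\smallskip
\textit{Case (b).} Let $Y=P/T$. By \eqref{eq:torus} and the Leray--Hirsch theorem, each class in $H^\ast(Y)$ of odd degree at most $9$ is a combination of the $x_i$ with coefficients in $H^\ast(P_0/T)$. Thus $H^1(Y)=H^3(Y)=0$, and $\Sq^1$ is injective in odd degrees at most $9$. In particular, $U_\pm$ vanish on $Y$.

Suppose the first non-zero degree $q'$ of $I(Y)$ is at most $9$. It is odd by Lemma \ref{lem:first}(2). By Lemma \ref{lem:first}(1) and $H^1(Y)=0$, the group $H^{q'-2}(Y_+)$ is spanned by multiples of lifts of degree at most $q'-5$. These are killed by $\gamma_+$, so $I(Y)$ vanishes in degree $q'+1$. This contradicts the injectivity of $\Sq^1$ in degree $q'$.

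So $I(Y)$ vanishes through degree $9$, and every $\varepsilon_k^+$ of degree at most $8$ lifts to $Y$. The map $P_0\rightarrow M$ factors through $Y$, so these classes lift to $P_0$. This contradicts Lemma \ref{lem:factor}.

\smallskip
\textit{Case (c).} The class $\omega=w_1^+\in H^1(M_+)$ is non-zero and $H^1(M)=0$, so $\partial\omega=1$. Hence $U_-=0$ and $I_-(M)\subseteq I_+(M)$. From \eqref{eq:les} we get $H^1(M_-)=0$, and so $H^2(M)\rightarrow H^2(M_+)$ is onto. Let $v\in H^2(M)$ restrict to $\omega^2$. By \eqref{eq:gysin},
$$\Sq^1U_+=\gamma_+(\omega),\qquad (\Sq^1U_+)^2=U_+\gamma_+(\omega^2)=vU_+^2.$$
Since $U_+\in R$ has degree $4$, we have $\Sq^1U_+=\alpha d+\beta tb$ for some $\alpha,\beta\in\F_2$. Lemma \ref{lem:algebra}(4) shows that $\alpha d^2+\beta t^2b^2=vU_+^2$ holds in $R$. The right side involves neither $b$ nor $d$, so $\gamma_+(\omega)=0$.

Thus $\omega=\partial u_2$ for some $u_2\in H^4(M_-)$. The class $\gamma_-(u_2)$ has degree $6$ and lies in $I_+(M)$, so it equals $v'U_+$ with $v'\in H^2(M)$. From $I_-I_+=0$ we get $v'U_+^2=0$. By Lemma \ref{lem:algebra}(4) this holds in $R$, so $\gamma_-(u_2)=0$. Thus $u_2=\partial u_3$ for some $u_3\in H^5(M_+)$, and $u_3$ is a lift of $\varepsilon_3^+$. By Lemma \ref{lem:first}(2), the class $\gamma_+(u_3)\in H^9(M)$ restricts to $z$ on $P_0$. This contradicts \eqref{eq:zero}.
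\end{proof}

\section{Dimensions and homotopy types}

It remains to see which manifolds we have produced. The dimension of $P/K$ is
$$24+n_0+n_1+\cdots+n_r.$$
Here $n_0=0$ if there is no complex factor. Otherwise $n_0$ is $13$ or $12$, according as the first equation of \eqref{eq:G} is imposed on $K$ or not. Likewise, for $i\geq 1$, the number $n_i$ is $4j_i+7$ or $4j_i+6$, according as $\zeta_i=z$ is imposed or not. We call $(n_0;n_1,\ldots,n_r)$ the \textit{type} of $P/K$.

\begin{proposition}\label{prop:infinite}
As the $k_i$ vary, the manifolds $P/K$ of a fixed type realize infinitely many homotopy types in each of the following cases:
\begin{enumerate}
\item $n_0\in\{0,12\}$ and $n_1\in\{11,15\}$;
\item $n_0=13$;
\item the type is $(0;10)$ or $(0;10,10)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\tau=c_1(\Lambda)$, $p_\nu=p_\nu(V)$, and $\bar p_\nu=p_\nu(5\Lambda-V)$. The rational generators of $\St_5(\R^{10})$ transgress to $\tau^5$, $\bar p_3$, and $\bar p_4$. These form a regular sequence, since modulo $\tau$ the last two are the usual relations for the Grassmannian of $2$-planes in $\C^4$, with degrees doubled. Hence
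$$H^\ast(X;\Q)=\Q[\tau,p_1,p_2]/(\tau^5,\bar p_3,\bar p_4)$$
is free over $\Q[\tau]/(\tau^5)$, and $\tau^4p_2\neq 0$. Note also that if $i\geq 1$ and $k_i=1$, the bundle contributed by $P_i$ has a section, given by a summand $\Lambda$ of $V\oplus j_i\Lambda$.

(1) Take $k_i=1$ for $i\geq 2$, and write $j=j_1$ and $k=k_1$. Omitting $P_1$ gives a bundle $P/K\rightarrow Y$, where $Y$ does not depend on $k$. The map $H^\ast(X;\Q)\rightarrow H^\ast(Y;\Q)$ is injective. This follows from the sections just mentioned and, if $n_0=12$, from the Leray--Hirsch theorem for the bundle of complex $2$-planes in $V\otimes\C$.

The fiber $P_1$ is a homology sphere over $\Z[1/2]$. Up to a unit, the Euler class of the bundle is
$$p_{j+2}(V+j\Lambda^{\otimes k}-\Lambda)=(k^2-1)^j\chi,\qquad \chi=\tau^{2j}(p_2-p_1\tau^2+\tau^4).$$
The class $\chi$ has infinite order, as $\tau^{4-2j}\chi=\tau^4p_2$ rationally. By the Gysin sequence, the order of its image in $H^\ast(P/K;\Z[1/2])$ is the odd part of $(k^2-1)^j$. This is unbounded as $k$ varies.

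(2) Take $k_i=1$ for $i\geq 1$, so that $Z$ is a retract of $P/K$. Let $k_0=p$ be an odd prime. In $H^\ast(BG;\F_p)$, both $c_1(W)=p\tau$ and the odd Chern classes of $V\otimes\C$ vanish. Hence so does $c_5(V\otimes\C-W)$. The generator of $H^9(\St_2(\C^5);\F_p)$ therefore extends over $Z$, and $H^9(Z;\F_p)\neq 0$. On the other hand, $H^9(Z;\Q)$ injects into $H^9(P_0/T;\Q)$, which is zero by \eqref{eq:torus}. So the integral cohomology of $Z$, and hence of $P/K$, has $p$-torsion. A closed manifold has $p$-torsion for only finitely many $p$.

(3) Let $\sigma_i$ be the first Chern class of the representation $\zeta_i$, and put $\Delta_i=\sigma_i^2-k_i^2\tau^2$. The classes $\tau,\sigma_1,\ldots,\sigma_r$ are a basis of $H^2(P/K;\Z)$, and
$$H^\ast(P/K;\Q)=H^\ast(X;\Q)[\sigma_1,\ldots,\sigma_r]\big/\bigl(\Delta_i(\sigma_i^4-p_1\sigma_i^2+p_2):1\leq i\leq r\bigr).$$
Let $\mathcal S$ be the set of primitive classes $\lambda\in H^2(P/K;\Z)$ which annihilate a non-zero rational class $v$ of degree $10$. We claim that $\mathcal S$ is finite. Such a pair gives an identity of polynomials
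$$\lambda v=\lambda'\tau^5+\alpha\bar p_3+\sum_i\beta_i\Delta_i(\sigma_i^4-p_1\sigma_i^2+p_2)$$
with $|\lambda'|=2$ and $\alpha,\beta_i\in\Q$. The coefficient of $p_1^3$ gives $\alpha=0$. If all $\beta_i$ vanish, then $\lambda=\pm\tau$. Otherwise, the coefficients of $p_2$ and $p_1$ show that $\lambda$ divides both $\sum\beta_i\Delta_i$ and $\sum\beta_i\Delta_i\sigma_i^2$. So $\lambda$ divides $\Delta_1$ if $r=1$, and it divides $\Delta_1\Delta_2(\sigma_1^2-\sigma_2^2)$ if $r=2$. This proves the claim.

The largest integer dividing a non-zero difference of two elements of $\mathcal S$ is therefore a finite homotopy invariant. It is at least $2k_1$, because $\sigma_1\pm k_1\tau\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:no}, every $P/K$ has the required properties. The types
$$(0;10),\ (0;11),\ (12),\ (13),\ (0;14),\ (0;15),\ (0;18),\ (0;19),\ (0;10,10)$$
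have dimensions $34,\ldots,39$, $42$, $43$, and $44$. Proposition \ref{prop:infinite} applies to those of dimensions $34$, $35$, $37$, $39$, and $44$. The types
\begin{gather*}
(0;11,10),\quad (0;11,11),\quad (12;11),\quad (13;11),\quad (0;11,14),\\
(0;11,15),\quad (12;15),\quad (13;15),\quad (0;15,14),\quad (0;15,15)
\end{gather*}
have dimensions $45,\ldots,54$. Each falls under case (1) or (2) of Proposition \ref{prop:infinite}, and still does after any number of entries equal to $10$ are appended. This covers every $n\geq 45$.
\end{proof}

\end{document}
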